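\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Hc}{\mathcal{H}^\sigma_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Exponents for linear equations on PS sequences]{Exponents for which linear Diophantine equations have infinitely many solutions on Piatetski-Shapiro sequences}
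\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D04, 11K55}
\keywords{Piatetski-Shapiro sequence, Hausdorff dimension, Diophantine equation, determinant method}

\begin{abstract}
Let $\PS(\alpha)=\{\lfloor m^\alpha\rfloor : m\in\mathbb{N}\}$, and let $a_1,\dots,a_n>0$ with $n\ge2$. We study the set of $\alpha\in[s,t]$ for which $y=a_1x_1+\dots+a_nx_n$ has infinitely many non-trivial solutions in $\PS(\alpha)$. For $s\ge s_0(n)$, we show that its Hausdorff dimension is at most $(n+1)/s$, with equality if and only if all $a_i$ are rational. This proves a conjecture of Saito for large $s$. We also show that there are only finitely many such solutions for almost every $\alpha>\lceil 3(n+1)/2\rceil$, where the previous bound was $3n+4$. Finally, we prove that $x+y=z$ has infinitely many solutions for almost every $1<\alpha<(5+\sqrt{21})/4=2.395\ldots$. Hence the threshold asked for by Glasscock cannot be $2$.
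\end{abstract}

\maketitle

\section{Introduction}
For a non-integral $\alpha>1$, the integers $\lfloor m^\alpha\rfloor$ $(m\in\mathbb{N})$ form a \textit{Piatetski-Shapiro sequence}. We write $\PS(\alpha)$ for the set of its terms. Given positive real numbers $a_1,\dots,a_n$, we ask for which $\alpha$ the equation
\begin{equation}\label{eq:main}
y=a_1x_1+\dots+a_nx_n
\end{equation}
has infinitely many solutions in $\PS(\alpha)$. The basic example is
\begin{equation}\label{eq:fermat}
x+y=z.
\end{equation}

Glasscock \cite{G17,G20} treated the equations $y=ax+b$ with $a\notin\{0,1\}$ that have infinitely many solutions in $\mathbb{N}$. For almost every $\alpha$, they have infinitely many solutions in $\PS(\alpha)$ if $\alpha<2$, and finitely many if $\alpha>2$. He asked for an analogue in three variables, which in its metric form reads as follows.

\begin{question}[{\cite[Question~6]{G17}}]\label{q:G}
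Is there a number $\mathscr{G}$ such that \eqref{eq:fermat} has infinitely many solutions in $\PS(\alpha)$ for almost every $\alpha\in(1,\mathscr{G})$, and finitely many for almost every $\alpha>\mathscr{G}$?
\end{question}

Work of Frantzikinakis and Wierdl \cite[Proposition~5.1]{FW} gives infinitely many solutions for all $\alpha\in(1,2)$, and Yoshida \cite{Y} counted them for $\alpha<6/5$. Matsusaka and Saito \cite{MS} showed that the exponents with infinitely many solutions have positive Hausdorff dimension in every subinterval of $(2,\infty)$. In the other direction, Saito \cite[Theorem~1.1]{S} proved finiteness for almost every $\alpha>3$. Thus $2\le\mathscr{G}\le3$ if $\mathscr{G}$ exists, and he conjectured that $\mathscr{G}=3$. We narrow this range.

\begin{theorem}\label{thm:fermat}
For almost every $\alpha\in\bigl(2,(5+\sqrt{21})/4\bigr)$, the equation $x+y=z$ has infinitely many solutions $(x,y,z)\in\PS(\alpha)^3$.
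\end{theorem}

Consequently $2.395<\mathscr{G}\le3$ if $\mathscr{G}$ exists. We do not settle Question~\ref{q:G} itself. Theorem~\ref{thm:fermat} is proved in Section~\ref{sec:fermat}.

Saito \cite[Theorem~1.2]{S} also showed that $\PS(\alpha)$ has finitely many arithmetic progressions of length $3$ for almost every $\alpha>10$. Here $10$ can be replaced by $3$.

\begin{theorem}\label{thm:AP}
Let $a_1,a_2>0$. For almost every $\alpha>3$, the equation $y=a_1x_1+a_2x_2$ has only finitely many solutions in $\PS(\alpha)$ other than those with $y=x_1=x_2$. In particular, this holds for arithmetic progressions of length $3$.
\end{theorem}

This is a special case of the results of the next section, which concern every $n$ and all positive coefficients. There we also determine the exact dimension of the set of exceptional exponents when these exponents are large.

\begin{notation}
We write $[N]=\{1,\dots,N\}$ and $e(x)=e^{2\pi ix}$. The fractional part of $x$ is $\{x\}$, and its distance to $\mathbb{Z}$ is $\|x\|$. The relation $x\sim X$ means $X\le x<2X$. Throughout, $k=n+1$.
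\end{notation}

\section{General Results}
A solution of \eqref{eq:main} is \textit{trivial} if $y=x_1=\dots=x_n$. For $1<s<t$, let
\[
\cA(s,t)=\{\alpha\in[s,t]:\text{\eqref{eq:main} has infinitely many non-trivial solutions in }\PS(\alpha)\}.
\]
Saito \cite[Theorems~2.1 and 2.2]{S} proved that
\[
\Haus\cA(s,t)\le 3n/(s-4)\qquad(s>3n+4).
\]
He obtained the better bound $(n+1)/s$ when all $a_i\ge1$ or $\sum a_i<1$. Put
\[
c(1)=2,\qquad c(2)=3,\qquad c(n)=\min\bigl(2n,\lceil 3(n+1)/2\rceil\bigr)\quad(n\ge3).
\]
Note that $c(n)\le(3n+4)/2$.

\begin{theorem}\label{thm:all}
Let $a_1,\dots,a_n$ be positive real numbers. For all $c(n)<s<t$, we have
\[
\Haus\cA(s,t)\le c(n)/s.
\]
In particular, \eqref{eq:main} has only finitely many non-trivial solutions in $\PS(\alpha)$ for almost every $\alpha>c(n)$. If $a_1+\dots+a_n\le1$, then both statements hold with $n+1$ in place of $c(n)$.
\end{theorem}

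For $n=1$ and rational $a_1\ne1$, Saito \cite{S22} showed that the dimension is $2/s$ for $s>2$. In \cite[Section~2]{S} he conjectured that it is $(n+1)/s$ in general, under conditions on the coefficients that he left open. For large $s$, we prove this and identify the conditions.

\begin{theorem}\label{thm:sharp}
For every $n$ there is $s_0(n)$ such that, for all positive real numbers $a_1,\dots,a_n$ and all $s_0(n)\le s<t$,
\[
\Haus\cA(s,t)\le(n+1)/s.
\]
If $n\ge2$, then equality holds if and only if $a_1,\dots,a_n$ are all rational.
\end{theorem}

The proof gives no numerical value of $s_0(n)$, and it leaves the conjecture open for $n+1<s<s_0(n)$. Theorem~\ref{thm:AP} is the case $n=2$ of Theorem~\ref{thm:all}.

We start from the covering used in \cite{S}. As observed there, the difficulty comes from functions $u\mapsto\sum a_i(q_i/r)^u-1$ that nearly have a double zero. For Theorem~\ref{thm:all}, we view such a zero as a near-tangency of two plane curves and apply a theorem of Sharir and Zahl \cite{SZ}. For Theorem~\ref{thm:sharp}, we combine the determinant method \cite{BP,PW} with the differential algebra of Ax \cite{Ax}.

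\section{Hausdorff dimension}
For $F\subseteq\R$ and $0<\sigma\le1$, let $\Hc(F)$ be the infimum of $\sum_j|I_j|^\sigma$ over all countable coverings of $F$ by intervals $I_j$. This is countably subadditive, and $\Hc(F)=0$ implies $\Haus F\le\sigma$. We use the following standard facts (see \cite{F}).
\begin{itemize}
\item[(H1)] The dimension of a countable union is the supremum of the dimensions. A set of dimension less than $1$ is Lebesgue null.
\item[(H2)] If $\sum_j\Hc(U_j)<\infty$, then the points lying in infinitely many $U_j$ form a set of dimension at most $\sigma$.
\item[(H3)] If a compact set $F$ carries a probability measure $\mu$ with $\mu(B)\ll|B|^\sigma$ for all intervals $B$, then $\Haus F\ge\sigma$.
\end{itemize}
Outside Section~\ref{sec:arcs}, implied constants may depend on $a_1,\dots,a_n,s,t$ and on fixed auxiliary parameters such as $\sigma$ and $\kappa$. The parameter $R$ is large in terms of these.

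\section{Construction of Coverings}
Let $\cB(s,t)$ be the set of $\alpha\in[s,t]$ for which \eqref{eq:main} has infinitely many solutions in $\PS(\alpha)$ with $x_i\ne y$ for all $i$. The following reduction is from \cite[Section~4]{S}.

\begin{lemma}\label{lem:reduce}
The set $\cA(s,t)\setminus\cB(s,t)$ is covered by finitely many sets $\cB(s,t)$ attached to equations of the form \eqref{eq:main} with positive coefficients and fewer variables. If $\sum a_i\le1$, then these equations also have coefficient sum at most $1$.
\end{lemma}
\begin{proof}
For a non-trivial solution, put $Z=\{i:x_i=y\}\ne[n]$. Then $(1-\sum_{i\in Z}a_i)y=\sum_{i\notin Z}a_ix_i>0$, and we divide by the coefficient of $y$.
\end{proof}

Let $2<s<t$, let $C_0$ be a large constant, and let $R$ be a large power of $2$. Put $\eps=C_0R^{-s}$. For $q=(r,q_1,\dots,q_n)\in\mathbb{N}^k$, define
\begin{gather*}
Q_i=q_i/r,\qquad L_i=\log Q_i,\qquad f(u)=\sum_{i=1}^na_iQ_i^u-1,\\
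J(q)=\{u\in[s,t]:|f(u)|\le\eps\}.
\end{gather*}
Let $\cQ(R)$ be the set of $q$ with largest entry in $(R/2,R]$ such that $J(q)\neq\emptyset$ and $r\ne q_i\le C_0r$ for all $i$. If $\lfloor r^\alpha\rfloor=\sum a_i\lfloor q_i^\alpha\rfloor$, then $q_i\ll r$ and $f(\alpha)\ll r^{-\alpha}$. Hence
\begin{equation}\label{eq:cover}
\text{every $\alpha\in\cB(s,t)$ lies in $\textstyle\bigcup_{q\in\cQ(R)}J(q)$ for infinitely many $R$.}
\end{equation}

Fix $c_0\in(0,1)$ such that $2c_0\sum a_i$ is smaller than every non-zero value of $|1-\sum_{i\in S}a_i|$, $S\subseteq[n]$. For $q\in\cQ(R)$, put $T=\{i:Q_i\ge c_0\}$. This set is non-empty because $J(q)\neq\emptyset$. Let $u_0$ be the point at which the strictly convex function $f$ is least on $[1,t+1]$, and put
\[
\theta=\max_{i\in T}\frac{|q_i-r|}{R},\qquad \delta=2\eps-f(u_0),\qquad \eta=\frac{\delta^{1/2}}{\theta}.
\]
Then $1/R\le\theta\le1$, $\eps\le\delta\le2$ and $|f(u_0)|\le\delta$. Moreover,
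\begin{equation}\label{eq:convex}
f''(u)=\sum a_iQ_i^uL_i^2\gg\theta^2\qquad(0\le u\le t+1).
\end{equation}

\begin{lemma}\label{lem:basic}
For tuples $q\in\cQ(R)$, the following hold.
\begin{itemize}
\item[(a)] $J(q)$ consists of at most two intervals. They lie within $O(\eta)$ of $u_0$ and have length $O(\eps\min(1,\eta)/\delta)$.
\item[(b)] If all entries but $q_i$ are fixed, then $O(1+R\Delta)$ values of $q_i$ satisfy $i\in T$ and $\delta\le\Delta$.
\item[(c)] There are constants $c_1,c_2>0$ with the following property. If $\delta\le c_1/R$, then $n\ge2$, and either $\theta\ge c_2$, or $\#T\ge2$ and $\sum_{i\in T}a_i=1$. In both cases there are $i\in T$ and $j\ne i$ with $|q_i-r|,|q_j-r|\ll\theta R$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Convexity gives the first claim. For $u\in J(q)$, we have $\theta^2(u-u_0)^2\ll f(u)-f(u_0)\le\delta$, so $|u-u_0|\ll\min(1,\eta)$. This suffices if $\delta\le6\eps$. Otherwise $f(u)-f(u_0)\ge\delta/2$ on $J(q)$, and convexity gives $|f'(u)|\gg\delta/\min(1,\eta)$ there.

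(b) Increasing $q_i\ge c_0r$ by $1$ increases $f$ by $\gg1/R$ throughout $[1,t+1]$. It therefore increases the minimum by $\gg1/R$.

(c) Take $\alpha\in J(q)$. If $|f'|\gg1/R$ on $[1,t+1]$, then $u_0$ is an endpoint and $\delta\ge f(\alpha)-f(u_0)\gg1/R$. This is excluded for small $c_1$. In particular, $n\ne1$. Next,
\[
\Bigl|1-\sum_{i\in T}a_i\Bigr|\le\eps+c_0\sum_{i=1}^n a_i+O(\theta),
\]
so $\sum_{i\in T}a_i=1$ if $\theta<c_2$. Suppose that moreover $T=\{i\}$. Then $a_i=1$, and $f(\alpha)\le\eps$ forces $q_i<r$. So every $Q_j$ is less than $1$ and $-f'\gg1/R$, which was excluded.
\end{proof}

By (b) and (c),
\begin{gather}
\#\{q\in\cQ(R):\delta\le\Delta\}\ll R^{k-1}+\Delta R^k,\label{eq:count1}\\
\#\{q\in\cQ(R):\delta\le c_1/R,\ \theta\sim\Theta\}\ll\Theta R^{k-1}.\label{eq:count2}
\end{gather}
Fix $0<\sigma\le1$ and a small $\kappa>0$. We call $q\in\cQ(R)$ \textit{narrow} if $\delta\le c_1/R$ and $\eta<R^{-\kappa}$, and \textit{wide} otherwise.

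\begin{lemma}\label{lem:wide}
We have $\sum_{q\text{ wide}}\Hc(J(q))\ll R^{k+2\kappa}\eps^\sigma$.
\end{lemma}
\begin{proof}
By \eqref{eq:count1}, the tuples with $\delta>c_1/R$ and $\delta\sim\Delta$ contribute $\ll\Delta R^k(\eps/\Delta)^\sigma\ll R^k\eps^\sigma$. For the other wide tuples, $\eps\eta/\delta=\eps/(\theta^2\eta)\le\eps R^\kappa/\theta^2$. By \eqref{eq:count2}, those with $\theta\sim\Theta$ contribute $\ll R^{k-1+\kappa}\Theta^{1-2\sigma}\eps^\sigma\ll R^{k+\kappa}\eps^\sigma$. There are $O(\log R)$ dyadic values of $\Delta$ and $\Theta$.
\end{proof}

\section{Narrow tuples}
Let $\cN(R)$ be the union of $J(q)$ over all narrow $q\in\cQ(R)$. For a narrow tuple, $u_0$ is within $O(R^{-\kappa})$ of $[s,t]$, and so $f'(u_0)=0$. We write $p_i=a_iQ_i^{u_0}$.

\begin{lemma}\label{lem:easy}
We have $\Hc(\cN(R))\ll R^{n+\kappa}\eps^{\sigma/2}$. If $n=1$ or $\sum a_i\le1$, then there are no narrow tuples.
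\end{lemma}
\begin{proof}
The intervals of $J(q)$ have length $\ll\eps^{1/2}/\theta$, so \eqref{eq:count2} gives the bound. The case $n=1$ is in Lemma~\ref{lem:basic}(c). If $\sum a_i\le1$, then $f(0)\le0$. By \eqref{eq:convex}, a narrow tuple would have $\delta\ge f(0)-f(u_0)\gg\theta^2$, contrary to $\eta<R^{-\kappa}$.
\end{proof}

\begin{lemma}\label{lem:two}
If $n=2$, then $\Hc(\cN(R))\ll R^\kappa(R^3\eps^\sigma+R^{4/3}\eps^{\sigma/2})$.
\end{lemma}
\begin{proof}
We may assume $a_1+a_2>1$. Then narrow tuples have $\theta\ge c_2$, so $p_i|L_i|\gg1$ for one $i$. As $p_1L_1+p_2L_2=0$, this holds for both, and $Q_i\asymp|L_i|\asymp1$. Put $\rho=p_1/(p_1+p_2)$, which lies in a fixed compact subset of $(0,1)$. Since $\rho L_1+(1-\rho)L_2=0$,
\[
\rho\log\frac{a_1}{\rho}+(1-\rho)\log\frac{a_2}{1-\rho}=\log(p_1+p_2)=O(\delta).
\]
The left side is strictly concave in $\rho$ with maximum $\log(a_1+a_2)>0$. So it has at most two zeros in $(0,1)$, and they are simple. Hence $Q_2=Q_1^{-\tau}+O(\delta)$ for one of at most two constants $\tau>0$.

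Vaughan and Velani \cite[Theorem~1]{VV} proved the following. If $\phi''$ is continuous and non-zero on a compact interval, then $O(\beta R^2+\beta^{-1/2}R)$ pairs $(m,r)$ with $r\le R$ and $m/r$ in the interval satisfy $\|r\phi(m/r)\|<\beta$. We take $\beta\asymp\max(R\Delta,R^{-2/3})$ and find that $O(R^3\Delta+R^{4/3})$ narrow tuples have $\delta\sim\Delta$. Each contributes $O((\eps/\Delta^{1/2})^\sigma)$. Now sum over dyadic $\Delta\ge\eps$.
\end{proof}

For general $n$ we use \cite[Theorem~1.1]{SZ}: any $m\ge2$ algebraic plane curves of degree at most $D$ without common components can be cut into $O_D(m^{3/2}(\log m)^{O_D(1)})$ arcs, any two of which meet at most once. Cuttings of this kind were applied to near-tangencies by Pramanik, Yang and Zahl \cite{PYZ}. The random sampling below is in the style of \cite{CS}.

\begin{lemma}\label{lem:cut}
Consider two lists of real polynomials of degree at most $D$, of lengths $N_1,N_2\le N$. Let $\mathcal{I}$ be a family of closed intervals covering each point at most three times. For $I\in\mathcal{I}$, let $\nu(I)$ be the number of pairs $(g,h)$, one from each list, such that $g\ne h$ and $g-h$ has two distinct zeros in $I$. Then
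\[
\sum_{I\in\mathcal{I}}\nu(I)^{1/2}\ll_D(N_1N_2N)^{1/2}(\log2N)^{O_D(1)}.
\]
\end{lemma}
\begin{proof}
In this proof, $\lesssim$ hides factors $O_D((\log 2N)^{O_D(1)})$. Take non-empty sublists of lengths $m_1,m_2$, say with $m_1\le m_2$. Split the second into $\lceil m_2/m_1\rceil$ groups of at most $m_1$ members. Apply the cutting theorem to the distinct graphs arising from the first sublist and one group. If $g-h$ has two zeros in $I$, then one of the two graphs is cut above $I$. So the number of $I$ in which the sublists have such a pair is $\lesssim m_1^{1/2}m_2\le(m_1m_2N)^{1/2}$.

If $\nu(I)>0$, then dyadic pigeonholing gives powers of two $d_1,d_2\le N$ with $\nu(I)\lesssim d_1d_2$, such that at least $d_1$ members $g$ each have at least $d_2$ partners $h$ in $I$. Fix $(d_1,d_2)$. Independently, keep each $g$ with probability $1/d_1$ and each $h$ with probability $1/d_2$. An interval of type $(d_1,d_2)$ retains a pair with probability at least $(1-1/e)^2$. Taking expectations in the previous bound, we see that there are $\lesssim(N_1N_2N/(d_1d_2))^{1/2}$ such intervals. Summing over the types proves the lemma.
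\end{proof}

\begin{lemma}\label{lem:lens}
If $n\ge2$, then $\Hc(\cN(R))\ll R^{\lceil3k/2\rceil/2+3\kappa}\eps^{\sigma/2}$.
\end{lemma}
\begin{proof}
Consider the narrow tuples with $\theta\sim\Theta$ and $\delta\sim\Delta$, with given indices $i,j$ in Lemma~\ref{lem:basic}(c), and with $r$ in a given interval of length $\Theta R$. Then each of $r,q_i,q_j$ takes $O(\Theta R)$ values. Split the $k$ entries into sets of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, each containing one of these three. Accordingly, write
\[
F(u)=\sum_{l=1}^na_l(q_l/R)^u-(r/R)^u=g(u)-h(u),
\]
where $g$ depends on the first set and $h$ on the second. We obtain two lists of functions with
\[
N_1N_2\ll\Theta^3R^k,\qquad N=\max(N_1,N_2)\ll\Theta R^{\lceil k/2\rceil}.
\]

Put $\ell=C\Delta^{1/2}/\Theta\ll R^{-\kappa}$, where $C$ is a large constant. Since $F=(r/R)^uf$, Lemma~\ref{lem:basic}(a) and \eqref{eq:convex} give
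\[
J(q)\subseteq[u_0-\ell,u_0+\ell],\qquad F(u_0)\le\eps,\qquad F(u_0\pm\ell)\ge4\eps.
\]
Assign $q$ to an interval $I=[2m\ell,2(m+2)\ell]$, $m\in\mathbb{Z}$, that contains $[u_0-\ell,u_0+\ell]$. If $\nu_0(I)$ tuples are assigned to $I$, then the union of their sets $J(q)$ has content
\begin{equation}\label{eq:geomean}
\ll\min\bigl(\ell^\sigma,\ \nu_0(I)(\eps\ell/\Delta)^\sigma\bigr)\ll\nu_0(I)^{1/2}\eps^{\sigma/2}\Theta^{-\sigma}.
\end{equation}

Choose $O(R^\kappa)$ intervals of length $O(R^{-\kappa})$ so that each $I$ in use lies in one of them. On each, Taylor polynomials $\tilde g,\tilde h$ of bounded degree approximate $g,h$ within $\eps/4$. For a tuple assigned to $I$, the polynomial $(\tilde g-2\eps)-\tilde h$ is negative at $u_0$ and positive at $u_0\pm\ell$. So it has two zeros in $I$. Lemma~\ref{lem:cut} yields
\[
\sum_I\nu_0(I)^{1/2}\ll\Theta^2R^{\lceil3k/2\rceil/2+2\kappa}.
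\]
Combine this with \eqref{eq:geomean}. Then sum over the $O(1/\Theta)$ intervals for $r$, and over $i,j$ and dyadic $\Theta,\Delta$. As $\Theta^{1-\sigma}\le1$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}
Since $c(n)$ is increasing, Lemma~\ref{lem:reduce} shows that it is enough to bound $\Haus\cB(s,t)$. Take $\sigma\in(c(n)/s,1)$, and choose $\kappa$ small in terms of $\sigma s-c(n)$. The bound in Lemma~\ref{lem:wide} is then at most a negative power of $R$. So is $\Hc(\cN(R))$, by Lemmas~\ref{lem:easy}, \ref{lem:two} and \ref{lem:lens}. Hence \eqref{eq:cover} and (H2) give $\Haus\cB(s,t)\le\sigma$, and we let $\sigma\to c(n)/s$.

If $\sum a_i\le1$, then there are no narrow tuples, and the same argument works for every $\sigma\in(k/s,1)$. The statements about almost every $\alpha$ follow from (H1). \qed

\section{Integer points and algebraic arcs}\label{sec:arcs}
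This section proves the counting result behind Theorem~\ref{thm:sharp}. Let $R\in\mathbb{N}$, $r_1,\dots,r_N\in[R]$ and $b_1,\dots,b_N>0$. For $x\in(0,\infty)^N$ and $u\in\R$, we now write
\[
L_i=\log(x_i/r_i),\qquad p_i=b_ie^{uL_i}.
\]
Given $E,w\ge1$, we call $(x,u)$ \textit{admissible} if $x\in[R]^N$, $w\le u\le R$, and $R^{-E}\le p_i\le2$ for all $i$.

\begin{proposition}\label{prop:count}
Let $N,E\ge1$ and $\kappa>0$. There is $w(N,E,\kappa)$ such that, for all $R\ge w\ge w(N,E,\kappa)$ and all $r_i,b_i$, each of the following sets has at most $R^\kappa$ elements.
\begin{itemize}
\item[(F)] For a fixed $u$: the set of $x$ such that $(x,u)$ is admissible and $|\sum p_i-1|\le R^{-w}$.
\item[(T)] For $r_1=\dots=r_N=r$: the set of $x$ with all $x_i\ne r$ such that some admissible $(x,u)$ satisfies $\sum p_iL_i=0$ and $|\sum p_i-1|\le R^{-w}$.
\item[(P)] For $N=2n\ge4$, $r_1=\dots=r_n=r$ and $r_{n+1}=\dots=r_{2n}=\tilde r$: the set of $x$ such that $\{r,x_1,\dots,x_n\}$ and $\{\tilde r,x_{n+1},\dots,x_{2n}\}$ are two different sets of $n+1$ primes, and some admissible $(x,u)$ satisfies
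\[
\sum_{i\le n}p_i=1,\quad\Bigl|\sum_{i>n}p_i-1\Bigr|\le R^{-w},\quad\Bigl|\sum_{i\le n}p_iL_i\Bigr|\ge\frac1R,\quad\Bigl|\sum_{i>n}p_iL_i\Bigr|\ge\frac1R.
\]
\end{itemize}
\end{proposition}

The closest earlier result is Habegger's theorem on rational points near a definable set \cite{H}. The exponent there depends on the set. We need one that does not depend on the range of $u$, so we argue directly.

We use the implicit function theorem in the following form, which follows from Cauchy's estimates and the contraction principle. Let $G(z,y)$ be holomorphic and bounded by $R^B$ on the polydisc of radius $R^{-B}$, with $G(0,0)=0$ and $|\det\partial_yG(0,0)|\ge R^{-B}$. Then $G=0$ has a holomorphic solution $y(z)$ on $|z|\le R^{-B'}$ with $y(0)=0$ and $|y|\le R^{-B}$, along which $\det\partial_yG\ne0$. Here $B'$ depends only on $B$ and the dimensions. If $G$ is real at real points, then so is $y$.

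Below, \textit{definable} refers to the real field with exponentiation, which is o-minimal \cite{W}.

\begin{lemma}\label{lem:arc}
Given a definable family of subsets of $\R^N$ and $\kappa>0$, there is $A\geq1$ with the following property. Let $X$ be in the family and let $R\ge A$. For all but $R^\kappa$ points $x\in X\cap[R]^N$, there are $j\in[N]$ and a holomorphic map $\gamma\colon\{|z|\le R^{-A}\}\to\mathbb{C}^N$ such that:
\begin{itemize}
\item[(i)] $\gamma(0)=x$, $\gamma_j(z)=x_j+z$, and $|\gamma_i(z)-x_i|\le1/2$ for all $i$;
\item[(ii)] $P_1(\gamma)=\dots=P_{N-1}(\gamma)=0$ for integer polynomials $P_l$ of degree at most $A$, with coefficients bounded by $R^A$ and $\det(\partial_iP_l(x))_{i\ne j,\,l<N}\ne0$;
\item[(iii)] $\gamma(z)\in X$ for real $z$.
\end{itemize}
\end{lemma}
\begin{proof}
Constants depend only on the family and $\kappa$. Put $\kappa'=\kappa/(2N)$. A \textit{system of rank $m$} consists of a set $S\subseteq[N]$ of size $m$ and integer polynomials $P_1,\dots,P_m$ of degree $O(1)$ with coefficients $O(R^{O(1)})$. Its \textit{locus} $V$ is the set of real common zeros at which $\det(\partial_iP_l)_{i\in S,\,l\le m}\ne0$. The system of rank $0$ has locus $\R^N$. A locus of rank $N$ has $O(1)$ points by B\'ezout's theorem. So it suffices to prove the following for $m<N$: if $A$ is large, then the points of $X\cap V\cap[R]^N$ without an arc $\gamma$ lie in $O(R^{\kappa'})$ loci of rank $m+1$.

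Put $d=N-m$, and let $\pi$ be the projection to the coordinates outside $S$. At an integer point $x\in V$, the determinant has absolute value at least $1$. So the implicit function theorem inverts $\pi$ on a polydisc of radius $R^{-A}$ about $\pi(x)$. Restricting to a coordinate line gives $\gamma$ with (i) and (ii), where we add $d-1$ equations fixing the other free coordinates. If (iii) fails, then the real arc meets the boundary of $X\cap V$ in the $d$-dimensional manifold $V$. This boundary has dimension less than $d$. Hence $\pi(x)/(R+1)$ is within $R^{-A}$ of a set $Y\subseteq(0,1)^d$ of dimension less than $d$. The set $Y$ does not depend on $x$ and belongs to a fixed definable family.

We claim that these points $\pi(x)$ lie on $O(R^{\kappa'})$ hypersurfaces $P=0$, where $P\neq 0$ has degree $O(1)$ and integer coefficients $O(R^{O(1)})$. For $d=1$ this is clear, as $\#Y\ll1$. Let $d\ge2$. Let $M=\binom{D+d}{d}$, and let $B$ be the least possible sum of the degrees of $M$ distinct monomials in $d-1$ variables. Since $B\gg M^{d/(d-1)}$, we can fix $D$ with $B\kappa'/d\ge DM+1$.

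By the uniform parametrization theorem \cite[Section~5]{PW}, $Y$ is covered by the images of $O(1)$ maps on $(0,1)^{d-1}$ whose derivatives up to order $B$ are continuous and bounded by $1$. Divide each domain into $O(R^{\kappa'})$ cubes of side at most $R^{-\kappa'/d}$. Take $M$ of our points $\pi(x)/(R+1)$ within $R^{-A}$ of the image of one cube, and evaluate at them the $M$ monomials of degree at most $D$. By Taylor's formula, the determinant of these values is $O(R^{-B\kappa'/d}+R^{-A})$. It also lies in $(R+1)^{-DM}\mathbb{Z}$, so it vanishes when $A$ is large. Cramer's rule now gives one polynomial $P$ for each cube, which proves the claim.

If $P(\pi(x))=0$, then some partial derivative $P^*$ of $P$, possibly $P$ itself, vanishes at $\pi(x)$ while $\partial_iP^*(\pi(x))\ne0$ for some $i\notin S$. Adjoin $P^*$ to the system and $i$ to $S$. The new Jacobian matrix is block triangular, so the new locus contains $x$.
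\end{proof}

We shall rule out such arcs by passing to formal power series. Let $\F$ be an ordered field. Let $\cK=\F((z))$, ordered by the sign of the lowest coefficient, and let $\Omega=\Omega_{\cK/\F}$ be its space of K\"ahler differentials. The next lemma is due to Ax \cite{Ax}, and we recall the proof.

\begin{lemma}\label{lem:ax}
Let $x_j,y_j\in\cK$ be finitely many elements with $y_j\ne0$ and $y_j'=x_j'y_j$. The $\cK$-linear relations among the forms $dy_j/y_j-dx_j$ are spanned by the integer vectors $m$ with $m\cdot x\in\F$.
\end{lemma}
\begin{proof}
Such an $m$ gives a relation, because $\prod y_j^{m_j}\in\F$. It remains to show that the forms are independent when the $x_j$ are $\Q$-linearly independent modulo $\F$. The additive map $a\,db\mapsto a'db+a\,d(b')$ on $\Omega$ kills each form. Apply it to a shortest relation with one coefficient equal to $1$. This shows that all coefficients $c_j$ of that relation lie in $\F$.

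Write $c_j=\sum_lm_{jl}e_l$ with $m_{jl}\in\mathbb{Z}$ and $\Q$-linearly independent $e_l\in\F$. Then $\sum_le_l\,dv_l/v_l=d(\sum c_jx_j)$, where $v_l=\prod_jy_j^{m_{jl}}$. By \cite[Proposition~4]{R}, an identity of this shape forces each $v_l$ to be algebraic over $\F$, hence constant. Thus $\sum_jm_{jl}x_j\in\F$ for all $l$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:formal}
Let $\alpha,\gamma_i,L_i,p_i\in\F[[z]]$ for $i\in[N]$. Assume that each $\gamma_i\ne0$ is algebraic over $\F(z)$, that
\[
\gamma_i'=L_i'\gamma_i,\qquad p_i'=(\alpha L_i)'p_i,\qquad p_i(0)>0,
\]
that $\alpha(0)$ exceeds every integer, and that some $L_i$ is non-constant. Assume also that $[N]$ is partitioned into blocks, on each of which $\sum p_i=1$. Put $U=\{m\in\Q^N:m\cdot L=0\}$. Then $\alpha$ is non-constant, and one of the following holds.
\begin{itemize}
\item[(I)] The $L_i$ span a one-dimensional space over $\Q$.
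\item[(II)] We have $\alpha\notin\F(L_1,\dots,L_N)$. Moreover, if $c_i\in\cK$ depends only on the block of $i$, and $v=(c_ip_i)_i$ satisfies $v\cdot L=0$, then $v\in U\otimes\cK$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $\bar da=da-a'dz$ is a derivation $\cK\to\Omega$. It kills $\F(z)$, and hence each $\gamma_i$. Therefore
\[
\omega_i:=\frac{d\gamma_i}{\gamma_i}-dL_i=-\bar dL_i,\qquad
\chi_i:=\frac{dp_i}{p_i}-d(\alpha L_i)=\frac{\bar dp_i}{p_i}+\alpha\omega_i-L_i\,\bar d\alpha.
\]
If $\sum c_i\,\bar dp_i=0$ and $v_i=c_ip_i$, then
\begin{equation}\label{eq:forms}
\sum v_i\chi_i=\alpha\sum v_i\omega_i-(v\cdot L)\,\bar d\alpha.
\end{equation}
This applies whenever $c_i$ depends only on the block of $i$. Let $W$ be the space of $m\in\Q^N$ with $\alpha\,(m\cdot L)\in\F+\sum\Q L_i$. By Lemma~\ref{lem:ax}, if $\sum v_i\chi_i$ is in the span of the $\omega_i$, then $v\in W\otimes\cK$. If $\alpha\notin\F(L_1,\dots,L_N)$, then $W=U$, and \eqref{eq:forms} gives (II).

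Suppose that $\alpha\in\F(L_1,\dots,L_N)$. Then $\bar d\alpha$ is in the span of the $\omega_i$. So $(c_ip_i)_i\in W\otimes\cK$ whenever $\sum c_i\,\bar dp_i=0$. Let $e\in\Q^N$ be orthogonal to $W$. Taking $c_i=1$ gives $\sum e_ip_i=0$. We may therefore take $c_i=e_i$, which gives $\sum e_i^2p_i=0$. As $p_i>0$, we get $e=0$.

Thus $W=\Q^N$, and $\alpha L=ML+b$ for a rational matrix $M$ and some $b\in\F^N$. Since $\alpha(0)$ exceeds every integer, $\alpha-M$ is invertible. Hence $L_i=\rho_i(\alpha)$ for rational functions $\rho_i$ over $\F$ that vanish at infinity. In particular, $\alpha$ is non-constant, and so it is transcendental over $\F$. All $\omega_i$ are multiples of $\bar d\alpha$. By Lemma~\ref{lem:ax}, the $L_i$ span a space of dimension one over $\Q$ modulo $\F$. A constant linear combination of the $\rho_i$ is zero, so (I) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
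Constants depend only on $N,E,\kappa$. We define $X\subseteq(0,\infty)^N$ as follows.
\begin{itemize}
\item In (F), we require $|\sum p_i-1|\le R^{-w}$ at the given $u$.
\item In (T), we require $\sum p_iL_i=0$ and $|\sum p_i-1|\le R^{-w}$ at some real $u$.
\item In (P), we require $\sum_{i\le n}p_i=1$, $\pm\sum_{i\le n}p_iL_i>0$ and $|\sum_{i>n}p_i-1|\le R^{-w}$ at some real $u$. The two signs are treated separately.
\end{itemize}
With $b_i$, $r_i$, $R^{-w}$ and the fixed $u$ as real parameters, these sets belong to one definable family depending only on $N$. Apply Lemma~\ref{lem:arc} with $\kappa/2$. The resulting $A$ does not depend on $w$.

In (T), call $x$ \textit{special} if every prime factor of $x_1\cdots x_N$ divides $r$. For $\beta>0$, the number of integers up to $R$ composed of primes dividing $r$ is at most $R^\beta\prod_{p\mid r}(1-p^{-\beta})^{-1}\ll_\beta R^{2\beta}$. So there are $O(R^{\kappa/2})$ special points. It remains to show that, for large $w$, no non-special point of the sets in the proposition has an arc. Suppose that there is a sequence of counterexamples with $w\to\infty$. We may assume that the case and the index $j$ are the same throughout the sequence.

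\textit{Extending $u$ along the arc.} Let $(x,u)$ be the admissible pair in one counterexample. For $|z|\le R^{-A-1}$, Schwarz's lemma gives $|\gamma_i(z)-x_i|\le1/(2R)$. Hence $p_i$ is holomorphic and $O(1)$ at $(\gamma(z),u+y)$ for these $z$ and $|y|\le1/R$. In (F), put $\alpha(z)=u$. In (T) and (P), define $\alpha(z)$, with $\alpha(0)=u$, by solving $\sum p_iL_i=0$ and $\sum_{i\le n}p_i=1$, respectively. The derivatives with respect to $u$ have absolute value at least $R^{-E-2}$. So $\alpha$ is holomorphic on a disc $|z|\le R^{-A'}$, with $A'$ independent of $w$.

We regard $L_i$ and $p_i$ as functions of $z$. The functions $\alpha,\gamma_i,L_i,p_i$ are $O(R)$ on the disc, so their $l$-th Taylor coefficients are $O(R^{A'l+1})$. Let $g(z)=\sum p_i-1$, where in (P) the sum is over $i>n$. For real $z$ we have $\gamma(z)\in X$. In (T) and (P), strict convexity shows that the witness $u$ in the definition of $X$ is unique, so it equals $\alpha(z)$. Thus in all cases $|g|\le R^{-w}$ on the real diameter, while $g\ll1$ on the disc. The two-constants theorem gives $g\ll R^{-cw}$ on the disc of half the radius, with an absolute $c>0$. So the $l$-th coefficient of $g$ is $O(2^lR^{A'l-cw})$.

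\textit{Passing to the limit.} Fix a non-principal ultrafilter on the sequence; ``almost all terms'' refers to it. Consider the ring of real sequences that, for some $C$, are bounded by $R^C$ in almost all terms. Divide by the ideal of those that, for every $C$, are bounded by $R^{-C}$ in almost all terms. The quotient is an ordered field $\F$, known as Robinson's asymptotic field.

Our Taylor series define elements of $\F[[z]]$, and $g$ becomes $0$. The hypotheses of Lemma~\ref{lem:formal} hold, with two blocks in (P) and one otherwise. Indeed, $p_i(0)\ge R^{-E}$, $L_j'(0)\ge1/R$ and $\alpha(0)\ge w\to\infty$. The determinant in (ii) is a non-zero integer, so it remains non-zero in $\F$. Hence the $\gamma_i$ are algebraic over $\F(z)$.

If $m\in U$ is an integer vector, then
\begin{equation}\label{eq:mult}
\prod_i(x_i/r_i)^{m_i}=1\quad\text{in almost all terms,}
\end{equation}
since otherwise the logarithm of the product has absolute value at least $R^{-\sum|m_i|}$.

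\textit{Case} (F). Here $\alpha$ is constant, which contradicts Lemma~\ref{lem:formal}.

\textit{Case} (T). Suppose that (II) holds. Then $p\in U\otimes\cK$, and hence $p'\in U\otimes\cK$. Every element of $U$ is orthogonal to $(\alpha L)'$, so $\sum p_i((\alpha L_i)')^2=0$. Thus $\alpha L_j\in\F$, which contradicts (II). So (I) holds. By \eqref{eq:mult}, the numbers $x_i/r$ are pairwise multiplicatively dependent in almost all terms. The numbers $L_i(0)$ are non-zero and take both signs. Hence for each $i$ there are $l$ and $m,m'\ge1$ with $x_i^mx_l^{m'}=r^{m+m'}$. So $x$ is special, a contradiction.

\textit{Case} (P). As $r,x_1,x_2$ are distinct primes, \eqref{eq:mult} excludes (I). Put $S=\sum_{i\le n}p_iL_i$ and $\tilde S=\sum_{i>n}p_iL_i$, which are non-zero in $\cK$. By (II),
\[
v=(\tilde Sp_1,\dots,\tilde Sp_n,-Sp_{n+1},\dots,-Sp_{2n})\in U\otimes\cK.
\]
One of the primes $r,x_1,\dots,x_n$ is missing from the second set, and it has the same position in almost all terms. If it is $x_i$, then \eqref{eq:mult} gives $m_i=0$ for all $m\in U$. If it is $r$, then $m_1+\dots+m_n=0$ for all $m\in U$. But $v_i\ne0$ and $v_1+\dots+v_n=\tilde S\ne0$. This contradiction completes the proof.
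\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
\subsection{The upper bound}
We take $s_0(n)$ increasing in $n$. By Lemma~\ref{lem:reduce} and (H1), it suffices to treat $\cB(s,t)$ with $t\le s+1$. By Theorem~\ref{thm:all}, we may assume $n\ge2$. Define
\[
E_0=1,\qquad E_{l+1}=2E_l+6+\max_{N\le n}w\bigl(N,E_l+1,1/(4n)\bigr),
\]
and assume $s\ge4kE_{n^2}$. This condition depends only on $n$.

\begin{lemma}\label{lem:narrowcount}
For $0\le\xi\le s$, the number of narrow tuples with $\delta\le R^{-\xi}$ is $O(R^{k(1-\xi/(2s))-1/4})$.
\end{lemma}
\begin{proof}
By \eqref{eq:count1} there are $O(R^{k-1})$ narrow tuples, which suffices for $\xi\le s/k$. Let $\xi>s/k$. We group the terms $p_i=a_iQ_i^{u_0}$ by size and count one group at a time.

Fewer than $n^2$ of the ratios $p_i/p_j$ exceed $1$. So there is $l<n^2$ such that none lies in $(R^E,R^{E'}]$, where $E=E_l$ and $E'=E_{l+1}$. Since $E'\ge2E$, the condition $R^{-E}\le p_i/p_j\le R^E$ is an equivalence relation on $[n]$. Let $G_1,G_2,\dots$ be its classes, ordered so that $\lambda_m=\max_{i\in G_m}p_i$ decreases. Put $\lambda_m=0$ beyond the last class. Then $\lambda_1\asymp1$ and $\lambda_{m+1}\le\lambda_mR^{-E'}$. Let $M\ge1$ be the number of classes with $\lambda_m\ge R^{-3\xi/4}$. As $\xi/4\ge E'$,
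\begin{equation}\label{eq:lambda}
R^{-\xi}\le\lambda_mR^{-E'}\qquad(m\le M).
\end{equation}
We fix $l$, the classes, $M$ and $r$. This can be done in $O(R)$ ways.

Let $f_m(u)=\sum_{i\in G_1\cup\dots\cup G_m}a_iQ_i^u-1$. Some $i\in G_1$ has $Q_i\asymp1$, so $f_m''\gg R^{-2}$ on $[s-1,s+2]$. Also $f_m'(u_0)\ll\lambda_{m+1}\log R$, because $f'(u_0)=0$. Hence $f_m$ has a unique critical point $u_m$, and $u_m-u_0\ll R^2\lambda_{m+1}\log R$. Replacing $u_0$ by $u_m$ changes each $p_i$ by a factor $1+o(1)$. Since $f''\ll1$,
\begin{equation}\label{eq:um}
f(u_m)\ll R^{-\xi}+R^5\lambda_{m+1}^2.
\end{equation}
Note that $u_m$ is determined by $r$ and the $q_i$ with $i\in G_1\cup\dots\cup G_m$.

By \eqref{eq:lambda} and \eqref{eq:um}, we have $f_1(u_1)=f(u_1)+O(\lambda_2)\ll R^{5-E'}$. So Proposition~\ref{prop:count}(T) leaves at most $R^{1/(4n)}$ choices for $(q_i)_{i\in G_1}$. Moreover, $\#G_1\ge2$, since $f_1$ has a critical point.

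Let $2\le m\le M$, and suppose that the entries in the earlier classes have been chosen. This fixes $u_{m-1}$ and $\Gamma=-f_{m-1}(u_{m-1})$. By \eqref{eq:lambda}, \eqref{eq:um} and $\lambda_m\ll R^{-E'}$,
\[
\sum_{i\in G_m}a_iQ_i^{u_{m-1}}=\Gamma+f(u_{m-1})+O(\lambda_{m+1})=\Gamma+O(\lambda_mR^{5-E'}).
\]
Thus $\Gamma>0$ and $\Gamma\asymp\lambda_m$. Proposition~\ref{prop:count}(F), with $b_i=a_i/\Gamma$, leaves at most $R^{1/(4n)}$ choices for $(q_i)_{i\in G_m}$.

At most $k-3$ indices remain. They satisfy $p_i<R^{-3\xi/4}$, and $u_0\le s+2\le3s/2$, so $q_i\ll R^{1-\xi/(2s)}$. The total count is therefore $O(R^{5/4+(k-3)(1-\xi/(2s))})$. This proves the lemma, because $3(1-\xi/(2s))\ge3/2$.
\end{proof}

Let $k/s<\sigma<1/4$. For a narrow tuple with $R^{-\xi}/2<\delta\le R^{-\xi}$, the intervals of $J(q)$ have length $\ll\eps/(\theta\delta^{1/2})\ll R^{1-s+\xi/2}$. Here $\xi\le s$, since $\delta\ge\eps$. By Lemma~\ref{lem:narrowcount}, these tuples contribute
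\[
\ll R^{\sigma-1/4-(\sigma s-k)(1-\xi/(2s))}\le R^{\sigma-1/4}
\]
to $\Hc(\cN(R))$. There are $O(\log R)$ such ranges. Together with Lemma~\ref{lem:wide} for small $\kappa$, \eqref{eq:cover} and (H2), this gives $\Haus\cB(s,t)\le\sigma$. Letting $\sigma\to k/s$ proves the upper bound.

\subsection{Irrational coefficients}
Suppose that $n\ge2$ and $a_j\notin\Q$. Choose a $\Q$-linear map $\psi\colon\R\to\Q$ with $\psi(1)=0$ and $\psi(a_j)=1$. Every integer solution of \eqref{eq:main} satisfies $\sum\psi(a_i)x_i=0$, and hence
\[
y=\sum(a_i-\lambda\psi(a_i))x_i,\qquad\text{where }\lambda=\min\{a_i/\psi(a_i):\psi(a_i)>0\}.
\]
These coefficients are non-negative, and at least one vanishes. So $\cB(s,t)$ is empty or is contained in the corresponding set for an equation with fewer variables. Lemma~\ref{lem:reduce} and the upper bound give $\Haus\cA(s,t)\le n/s$.

\subsection{Rational coefficients}
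Let $n\ge2$, and let $d$ be a common denominator of $a_1,\dots,a_n$. Put $w=w(2n,1,1/2)$ and assume $s\ge4k(w+1)$. Fix $s<\alpha_0<t'<t$ and $0<\sigma<k/t'$. It suffices to prove that $\Haus\cA(s,t)\ge\sigma$.

Choose positive $p_1^0,\dots,p_n^0$ with sum $1$, and put $Q_i^0=(p_i^0/a_i)^{1/\alpha_0}$. For almost every choice, the $p_i^0$ are linearly independent over $\Q$, the numbers $1,Q_1^0,\dots,Q_n^0$ are distinct, and $\sum p_i^0\log Q_i^0\ne0$. We fix such a choice. Let $\alpha$ range over a short closed interval $I_0\subset(s,t')$ about $\alpha_0$, and let $Q_2,\dots,Q_n$ range over short intervals about $Q_2^0,\dots,Q_n^0$. Then $\sum a_iQ_i^\alpha=1$ defines $Q_1$ near $Q_1^0$, with $|\partial Q_1/\partial\alpha|\asymp1$.

Consider the tuples of primes $q=(r,q_1,\dots,q_n)$ with $r\sim cR$ whose ratios $Q_i=q_i/r$ arise in this way from some $\alpha=\alpha(q)\in I_0$. The constant $c$ is chosen so that all entries are at most $R$. The entries are distinct and have a fixed order of size, so different tuples give different sets of primes.

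If $q\ne\tilde q$ and $|\alpha(q)-\alpha(\tilde q)|\le R^{-w-1}$, then Proposition~\ref{prop:count}(P) applies with $u=\alpha(q)$. Summing over $r$ and $\tilde r$, we find at most $R^{5/2}$ such pairs. Delete all tuples occurring in them, and call the remaining set $\mathcal{P}(R)$. Recall that $k\ge3$. The prime number theorem and the Brun--Titchmarsh inequality give
\begin{align}
\#\{q\in\mathcal{P}(R):\alpha(q)\in B\}&\gg|B|(R/\log R)^k&&(B\subseteq I_0,\ R\ge R_0(B)),\label{eq:pnt}\\
\#\{q\in\mathcal{P}(R):\alpha(q)\in B\}&\ll|B|(R/\log R)^k&&(|B|\ge R^{-1/2}),\label{eq:bt}
\end{align}
for intervals $B$, with implied constants independent of $B$.

\begin{lemma}\label{lem:floor}
Suppose that the intervals above are short enough. For each $q\in\mathcal{P}(R)$, there is a closed interval $K(q)$ of length $R^{-t'}$, lying within $R^{-s}$ of $\alpha(q)$, on which $\lfloor r^u\rfloor=\sum a_i\lfloor q_i^u\rfloor$.
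\end{lemma}
\begin{proof}
Put $\rho=(10+10\sum a_i)^{-1}$. By Kronecker's theorem and compactness, there is $\tau_0$ such that every orbit of the linear flow on $(\R/d\mathbb{Z})^n$ with velocity $(p_i^0/a_i)_i$ enters $(2\rho,3\rho)^n$ within time $\tau_0$. We take the intervals so short that $(\tau_0+1)|Q_i^\alpha-p_i^0/a_i|<\rho/2$.

Let $\alpha=\alpha(q)$ and $u=\alpha+\tau/(r^\alpha\log r)$ with $0\le\tau\le\tau_0+1$. Then
\[
q_i^u=q_i^\alpha+\tau Q_i^\alpha+o(1),\qquad r^u=r^\alpha+\tau+o(1)=\sum a_iq_i^u+o(1).
\]
So on an interval of $\tau$ of length $\gg1$, every $q_i^u$ lies in $(\rho,4\rho)$ modulo $d$. There $\sum a_i\lfloor q_i^u\rfloor$ is an integer, and $r^u$ exceeds it by $\sum a_i\{q_i^u\}+o(1)\in(0,1)$. As $I_0\subset(s,t')$, the corresponding interval of $u$ contains a suitable $K(q)$.
\end{proof}

We now build a Cantor set, starting from $I_0$. Given a constructed interval $I$, choose $R$ large in terms of $I$ and of the earlier generations. The children of $I$ are the intervals $K(q)$ with $q\in\mathcal{P}(R)$ and $\alpha(q)$ in the middle half of $I$. They lie in $I$ and are separated by at least $R^{-w-1}/2$. By \eqref{eq:pnt}, their number $M$ satisfies $M\gg|I|(R/\log R)^k$, so $M\ge R^{\sigma t'}$.

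An interval $B$ with $R^{-w-1}/2\le|B|\le|I|$ meets
\begin{equation}\label{eq:children}
\ll M\max(|B|,R^{-1/2})/|I|\ll M(|B|/|I|)^\sigma
\end{equation}
children. Here we used \eqref{eq:bt}, the inequality $\sigma(w+1)\le1/4$, and the fact that $R$ is large. The implied constants do not depend on $I$.

The limit set $C$ lies in $\cA(s,t)$ by Lemma~\ref{lem:floor}. Let $\mu$ be the probability measure on $C$ that divides the mass of each interval equally among its children. As $M\ge R^{\sigma t'}$, every constructed interval satisfies $\mu(I)\ll|I|^\sigma$. Let $B$ be an interval with $\mu(B)>0$, and let $I$ be the smallest constructed interval containing $B\cap C$. Then $B$ meets two children of $I$. If $|B|\ge|I|$, then $\mu(B)\le\mu(I)\ll|B|^\sigma$. Otherwise \eqref{eq:children} gives $\mu(B)\ll\mu(I)(|B|/|I|)^\sigma\ll|B|^\sigma$. By (H3), $\Haus\cA(s,t)\ge\sigma$. This proves Theorem~\ref{thm:sharp}. \qed

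\section{Proof of Theorem~\ref{thm:fermat}}\label{sec:fermat}
We look for solutions of the form $\lfloor x^\alpha\rfloor+\lfloor y^\alpha\rfloor=\lfloor(y+1)^\alpha\rfloor$. Put
\[
v=\frac1{\alpha-1},\qquad\varphi_x(v)=x^{1+v}(1+1/v)^{-v},
\]
so that $\alpha\varphi_x(v)^{\alpha-1}=x^\alpha$. We need $y+1/2$ to be close to $\varphi_x(v)$. The method of taking a mean square over the exponent goes back to Koksma \cite{K}; see also \cite{TY}. We gain by restricting $x$ to a short interval.

\begin{lemma}\label{lem:target}
Let $0<v_1<v_2<1$ and $0<\lambda<(2+v_1)/4$. For almost every $v\in[v_1,v_2]$, there are infinitely many $x\in\mathbb{N}$ with $\|\varphi_x(v)-1/2\|\le x^{-\lambda}$.
\end{lemma}
\begin{proof}
Fix $\mu$ with $\lambda<\mu<(2+v_1)/4$. For large $X$, put $K=X^\lambda$ and $H=X^\mu$. Let $\psi$ be smooth, even and supported in $[-1/4,1/4]$, with integral $1$. Define
\[
S(v)=\sum_{1\le h\le H}(-1)^h\hat\psi(h/K)\sum_{X<x\le X+H}e(h\varphi_x(v)).
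\]
Suppose that the inequality has no solution $x\in(X,X+H]$. Then $\sum_{m\in\mathbb{Z}}\psi(K(\varphi_x(v)-1/2-m))=0$ for all these $x$. Poisson summation gives $H+2\operatorname{Re}S(v)=O(1)$, and so $|S(v)|\gg H$. Let $W\geq 0$ be smooth, supported in $[v_1,v_2]$, and positive in its interior. By Chebyshev's inequality and Fatou's lemma, it suffices to show that $\int W|S|^2=o(H^2)$.

Expanding the square leads to integrals $\int We(\Psi)$ with $\Psi=h\varphi_x-\tilde h\varphi_{\tilde x}$. The terms with $(h,x)=(\tilde h,\tilde x)$ contribute $O(KH)$. For the other terms, put $\ell=\log(x/\tilde x)\ll H/X$. We have $\varphi_x'=\varphi_x\cdot(\log x+\beta(v))$ for a fixed smooth function $\beta$. Hence
\[
\Psi'=\tilde h\varphi_{\tilde x}'\cdot(e^G-1),\qquad G=\log\frac h{\tilde h}+(1+v)\ell+\log\frac{\log x+\beta}{\log\tilde x+\beta}.
\]
The last term of $G$, and each of its derivatives, is $O(|\ell|/\log X)$.

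Suppose that $h=\tilde h$ or $|\log(h/\tilde h)|\ge3|\ell|$. Then $|G|\gg|\ell|+|\log(h/\tilde h)|\gg1/X$. So $|\Psi'|\gg X^{v_1}$ and $\Psi^{(j)}\ll_j|\Psi'|\log^jX$ for $j\ge2$. Repeated integration by parts shows that these terms contribute $O(1)$ in total.

In the remaining case $0<|\log(h/\tilde h)|<3|\ell|$, so each $h$ allows $O(h|\ell|)$ values of $\tilde h$. Here $G\ll|\ell|$ and $|G'|\asymp|\ell|$. Let $v_0$ minimize $|G|$ on $[v_1,v_2]$, and put $\Lambda=h|\ell|X^{1+v_1}$. Then
\[
|\Psi'|\gg\Lambda|v-v_0|,\qquad\Psi''/\Psi'\ll\log X+|v-v_0|^{-1}.
\]
We bound the range $|v-v_0|\le\Lambda^{-1/2}$ trivially and integrate by parts elsewhere. The integral is $O(\Lambda^{-1/2}\log X)$. Summing over $\tilde h$, $h$, $x$ and $\tilde x$, we obtain
\[
\int W|S|^2\ll KH+H^2\bigl(H^4X^{-2-v_1}\bigr)^{1/2}\log X=o(H^2).\qedhere
\]
\end{proof}

The range $2<\alpha<(5+\sqrt{21})/4$ corresponds to $(\sqrt{21}-1)/5<v<1$. In this range,
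\[
(1+v)(\alpha-2)=1/v-v<(2+v)/4.
\]
We apply Lemma~\ref{lem:target} on countably many short intervals. For almost every such $\alpha$, we get some $\lambda>1/v-v$ and infinitely many pairs $(x,y)$ with $|y+1/2-\varphi_x(v)|\le x^{-\lambda}$. Since $y\asymp x^{1+v}$, these pairs satisfy
\begin{equation}\label{eq:near}
(y+1)^\alpha-y^\alpha=\alpha(y+1/2)^{\alpha-1}+O(y^{\alpha-3})=x^\alpha+o(1).
\end{equation}

It remains to deal with the integer parts. Let $\mathcal{S}_X$ be the set of $u>1$ such that $\lfloor x^u\rfloor+\lfloor y^u\rfloor=\lfloor(y+1)^u\rfloor$ for some $x\ge X$ and some $y\in\mathbb{N}$. This equation is equivalent to
\[
0\le\{y^u\}+g(u)<1,\qquad\text{where }g(u)=(y+1)^u-y^u-\lfloor x^u\rfloor.
\]
Take $\alpha$ and a large pair $(x,y)$ as in \eqref{eq:near}, and put $u=\alpha+\tau/(x^\alpha\log x)$. For $|\tau|\le1$,
\[
x^u=x^\alpha+\tau+o(1),\qquad(y+1)^u-y^u=x^\alpha+(1+v)\tau+o(1).
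\]
Let $\tau$ range over $[1/20,1/10]$ if $\{x^\alpha\}\le1/2$, and over $[-1/10,-1/20]$ otherwise. Then $\lfloor x^u\rfloor=\lfloor x^\alpha\rfloor$ and $0\le g(u)\le24/25$. So the equation holds whenever $\{y^u\}<1/25$.

On this range, $y^u$ has derivative $(1+o(1))y^\alpha\log y$ and increases by $\asymp(y/x)^\alpha\to\infty$. Hence $\{y^u\}<1/25$ on a proportion $1/25+o(1)$ of the range. Thus every $\mathcal{S}_X$ has positive upper density at $\alpha$. By the Lebesgue density theorem, almost every such $\alpha$ belongs to $\mathcal{S}_X$ for all $X\in\mathbb{N}$. This proves Theorem~\ref{thm:fermat}. \qed

\end{document}
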